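\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\def\Oh{{\cal O}}
\def\Gh{{\cal G}}
\def\Hh{{\cal H}}
\def\Uh{{\cal U}}
\def\Mh{{\cal M}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\mm{\mathfrak{m}}
\def\sg{\mathfrak{s}}
\def\lat{\mathfrak{l}}
\def\eps{\epsilon}
\def\prolim{\varprojlim}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Gal{\operatorname{Gal}}
\def\Gl{\operatorname{Gl}}
\def\Sl{\operatorname{Sl}}
\def\Sym{\operatorname{Sym}}
\def\Tw{\operatorname{Tw}}
\def\tr{\operatorname{tr}}
\def\gr{\operatorname{gr}}
\def\ad{\operatorname{ad}}
\def\rk{\operatorname{rk}}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{cor}[lemma]{Corollary}

\title{Twists of norm compatible units in $\Gl_2$-towers\\
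without the hypothesis $\mu=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assuming Iwasawa's conjecture $\mu=0$, Hornbostel and Kings showed that twists of norm compatible units generate a subgroup of finite index in $H^1(\Oh_K[1/S],T(j))$ for large $j$. Let $T$ be a sufficiently high symmetric power of the Tate module of an elliptic curve without complex multiplication over any number field. It is shown unconditionally that, for all but finitely many $j$, these twists generate a group of exactly the conjectured rank. Hence $\mu=0$ can be replaced by the weak Leopoldt conjecture for $T$, which is also necessary. For even powers of curves over totally real fields the finiteness of the index follows with no hypothesis.
\end{abstract}

\section*{Introduction}

The non-abelian Iwasawa main conjecture, in the form given by Huber and Kings \cite{HuKi}, predicts that the Galois cohomology of a motive is accounted for by units. Let $T$ be a $p$-adic Galois lattice over a number field $K$, and let $K_\infty$ be a $p$-adic Lie extension which trivializes $T$ and $\Z_p(1)$. If $\Uh$ denotes the module of norm compatible $S$-units in this tower, then the twisting map
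\[
\Tw_{T(j-1)}:\Uh\otimes T(j-1)\longrightarrow H^1(\Oh_K[1/S],T(j))
\]
should have finite cokernel for large $j$. Hornbostel and Kings \cite[Theorem 1.7.1]{HK} proved this when $\Gal(K_\infty/K)$ is pro-$p$ and the cyclotomic $\mu$-invariant of $K$ vanishes.

Their basic example is the division tower of an elliptic curve $E$ without complex multiplication. There one needs $\mu=0$ for the field $K(E[p])$, which is in general unknown. (The recent preprint \cite{Gre} proves Conjecture A of Coates and Sujatha for $E/\Q$ and almost all $p$, but this concerns $E[p]$ and not the whole division field.) The results known to us which avoid $\mu=0$ are about solvable towers. They go back to Soul\'e \cite{So2,So3} in the abelian case. Kato \cite{Ka} studied universal norms in certain non-commutative towers, and Lim \cite[Section 4]{Lim} used Kato's work to prove the finiteness of the relevant homology group for Tate motives in false Tate towers.

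Here we remove the hypothesis $\mu=0$ for almost all symmetric powers in a $\Gl_2$-tower. Let $K$ be any number field, $p$ any odd prime, $K_\infty=K(E[p^\infty])$ and $T=\Sym^kT_pE$. We show in theorem \ref{elliptic} that the following holds for all but finitely many $k$.
\begin{itemize}
\item[1)] For all but finitely many $j\in\Z$, the image of the twisting map has exactly the rank conjectured for $H^1(\Oh_K[1/S],T(j))$.
\item[2)] The cokernel is finite for all but finitely many $j$ if and only if $T$ satisfies the weak Leopoldt conjecture.
\item[3)] If $K$ is totally real and $k$ is even, the cokernel is finite for all but finitely many $j$.
\end{itemize}
No conjecture is assumed, and the Galois group need not be pro-$p$. The general form of 1) and 2) is theorem \ref{main}. It applies to every tower whose Lie algebra is a form of $\mathfrak{gl}_2$. It also covers an arbitrary lattice of such a tower, for example $T_pE$, after twisting by most Artin representations of the tower. For 3) we use the vanishing of adjoint Selmer groups, due to Newton and Thorne \cite{NT}.

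The cokernel and $H^2(\Oh_K[1/S],T(j))$ are the homology groups in degrees $1$ and $0$ of one Iwasawa module. The hypothesis $\mu=0$ makes this module small. Instead of bounding the module, we show that the two groups have the same rank. The homology in higher degrees is governed by a pseudo-null module, and in dimension three such a module maps non-trivially to only finitely many symmetric powers. The Euler characteristics vanish because, summed in squares over the Artin representations of level at most $n$, they give an integer of size $O(n)$ which is divisible by $p^{n-O(1)}$.

This falls short of an unconditional theorem for every $T$. Our method says nothing about the finitely many exceptional $k$, which we do not determine, or about groups of higher semisimple rank. By 2), a theorem for every $T$ would also imply the weak Leopoldt conjecture for high symmetric powers over all number fields.

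\section{The twisting map and the homology of $H^2$}

In this section the tower is arbitrary. Throughout, ``almost all'' means all but finitely many.

\subsection{Notation}\label{notation}
Let $p>2$ be a prime. A \emph{representation} of a compact $p$-adic Lie group $G$ is a continuous representation $V$ of finite dimension over a finite extension $\Phi$ of $\Q_p$. We enlarge $\Phi$ when convenient, and ``irreducible'' means absolutely irreducible. By $T$ we denote a stable $\Oh_\Phi$-lattice in $V$. Dimensions and ranks are taken over $\Phi$ and $\Oh_\Phi$. For a finitely generated module $N$ over $\Lambda(G):=\Z_p[[G]]$ put
\[
h_i(G,N,V):=\rk H_i(G,N\otimes_{\Z_p}T)=\dim\Tor_i^{\Lambda(G)}(N,V).
\]
Here we pass between left and right modules by $g\mapsto g^{-1}$. These numbers are finite and vanish for $i>\dim G$. They do not decrease when $G$ is replaced by an open subgroup.

Let $K$ be a number field and $S$ a finite set of primes containing those above $p$. Let $K_\infty\supset K(\mu_{p^\infty})$ be a Galois extension of $K$, unramified at the finite primes outside $S$, whose group $\Gh$ is a $p$-adic Lie group. We write $\Gamma\cong\Z_p$ for the group of the cyclotomic $\Z_p$-extension and $\Hh$ for the kernel of $\Gh\to\Gamma$. The cyclotomic character is $\eps=\omega\langle\eps\rangle$, where $\omega^{p-1}=1$ and $\langle\eps\rangle$ is a character of $\Gamma$. With $F$ running through the finite subextensions of $K_\infty/K$, put
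\begin{align*}
\Uh&:=\prolim_F H^1(\Oh_F[1/S],\Z_p(1))=\prolim_F\Oh_F[1/S]^*\otimes\Z_p,\\
\Mh&:=\prolim_F H^2(\Oh_F[1/S],\Z_p).
\end{align*}
Both are finitely generated over $\Lambda(\Gh)$. For a representation $V$ of $\Gh$, the corresponding limits with coefficients in $T(j)$ are $\Uh\otimes T(j-1)$ and $\Mh\otimes T(j)$, see \cite[Proposition 1.1.1]{HK}.

\begin{defn}[\cite{HK}]
The twisting map $\Tw_{T(j-1)}$ is the projection
\[
\Uh\otimes T(j-1)\cong\prolim_FH^1(\Oh_F[1/S],T(j))\longrightarrow H^1(\Oh_K[1/S],T(j)).
\]
\end{defn}

\noindent{\bf Example:} Let $E/K$ have no complex multiplication over $\bar K$, let $S$ contain the primes of bad reduction, and let $K_\infty=K(E[p^\infty])$. By Serre \cite{Se}, $\Gh$ is open in $\Gl_2(\Z_p)$, so the Lie algebra of $\Hh$ is $\mathfrak{sl}_2$. For $k\geq1$, the field $K_\infty$ has degree at most $2$ over the field cut out by $\Sym^kT_pE$ and $\Z_p(1)$, which is the one used in \cite{HK}. As $p$ is odd, the twisting maps of the two towers have the same image.

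\subsection{The expected rank}
Put
\[
d(V):=[K:\Q]\dim V-\sum_{v\mid\infty}\dim H^0(K_v,V).
\]
Tate's Euler characteristic formula \cite[(8.7.4)]{NSW} gives, for the almost all $j$ with $H^0(K,V(j))=0$,
\begin{equation}\label{tate}
\dim H^1(\Oh_K[1/S],V(j))=d(V(j))+\dim H^2(\Oh_K[1/S],V(j)).
\end{equation}
The \emph{weak Leopoldt conjecture} for $V$ says that $\prolim_nH^2(\Oh_{K(\mu_{p^n})}[1/S],T)$ is a torsion module over the Iwasawa algebra of $K(\mu_{p^\infty})/K(\mu_p)$. It does not depend on $S$, since all primes are finitely decomposed in this extension. We recall below that it is equivalent to the vanishing of the last term of (\ref{tate}) for almost all $j$. Thus $d(V(j))$ is the conjectured rank of $H^1$. For motives and large $j$ this is also the content of Jannsen's conjecture \cite{Ja}.

\subsection{Kernel and cokernel}
We abbreviate $h_i(V):=h_i(\Gh,\Mh,V)$.

\begin{lemma}\label{descent}
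One has $H^2(\Oh_K[1/S],T(j))\cong(\Mh\otimes T(j))_\Gh$, and the twisting map fits into an exact sequence
\begin{multline*}
H_2(\Gh,\Mh\otimes T(j))\to(\Uh\otimes T(j-1))_\Gh\to H^1(\Oh_K[1/S],T(j))\\
\to H_1(\Gh,\Mh\otimes T(j))\to0.
\end{multline*}
In particular $H^2$ has rank $h_0(V(j))$, and the cokernel of $\Tw_{T(j-1)}$ has rank $h_1(V(j))$.
\end{lemma}
\begin{proof}
There is a descent spectral sequence (\cite[Proposition 1.6.5]{FK}, \cite[Theorem 3.1.8]{LS})
\[
H_a\bigl(\Gh,\prolim_FH^b(\Oh_F[1/S],T(j))\bigr)\Rightarrow H^{b-a}(\Oh_K[1/S],T(j)),
\]
whose edge maps are the projections. The limit vanishes for $b>2$ because $p$ is odd, and for $b=0$ because $p^\infty$ divides the degree of the tower. So there are only two rows, and the lemma follows.
\end{proof}

\subsection{Variation of the twist}
The groups $A_i:=H_i(\Hh,\Mh\otimes T)=\Tor_i^{\Lambda(\Gh)}(\Lambda(\Gamma),\Mh\otimes T)$ are finitely generated over $\Oh_\Phi[[\Gamma]]$. They are killed by a power of $p$ if $i>\dim\Hh$. Let $r_i(V)$ be the rank of $A_i$ over $\Oh_\Phi[[\Gamma]]$. It does not change if $V$ is twisted by a character of $\Gamma$. In short exact sequences of representations each $r_i$ is subadditive, and $\sum(-1)^ir_i$ is additive.

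\begin{lemma}\label{generic}
One has $r_i(V)\leq h_i(V)$ and $\sum(-1)^ir_i(V)=\sum(-1)^ih_i(V)$. For almost all $j$, the equality $h_i(V(j))=r_i(V(j))$ holds for all $i$.
\end{lemma}
\begin{proof}
Put $t_i:=\dim A_i[1/p]^\Gamma$ and $t_{-1}:=0$. By the structure theory of Iwasawa modules, $(A_i)_\Gamma$ has rank $r_i(V)+t_i$. The Hochschild-Serre sequence
\[
0\to(A_i)_\Gamma\to H_i(\Gh,\Mh\otimes T)\to(A_{i-1})^\Gamma\to0
\]
gives $h_i(V)=r_i(V)+t_i+t_{i-1}$. This proves the first two claims. A generator of $\Gamma$ has only finitely many eigenvalues on $A_i[1/p]$. Hence all $t_i$ vanish for $V\otimes\langle\eps\rangle^j$ and almost all $j$. Apply this to the finitely many representations $V\otimes\omega^a$.
\end{proof}

\begin{cor}\label{criterion}
\begin{itemize}
\item[1)] The weak Leopoldt conjecture holds for $V$ if and only if $r_0(V(j))=0$ for all $j$, or equivalently $H^2(\Oh_K[1/S],V(j))=0$ for almost all $j$.
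\item[2)] The map $\Tw_{T(j-1)}$ has finite cokernel for almost all $j$ if and only if $r_1(V(j))=0$ for all $j$. For this it suffices that the cokernel is finite for one $j$ in each class modulo $p-1$.
\end{itemize}
\end{cor}
\begin{proof}
By lemma \ref{descent}, the module in the weak Leopoldt conjecture consists of the coinvariants of $\Mh\otimes T$ under $\ker\eps$. Its eigenspaces under $\Hh/\ker\eps$ are the modules $A_0$ for the representations $V\otimes\omega^a$. Now use lemmas \ref{descent} and \ref{generic}, and note that $r_i(V(j))$ depends only on $j$ modulo $p-1$.
\end{proof}

\noindent{\bf Remark:} If $\Mh/\Mh[p^\infty]$ is finitely generated over $\Lambda(\Hh)$, then all $r_i$ vanish. By a result of Coates and Sujatha \cite{CS}, see \cite[Proposition 1.6.1]{HK}, this is the case when $\Gh$ is pro-$p$ and $\mu=0$. So the corollary contains the theorem of Hornbostel and Kings.

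\section{Iwasawa modules in dimension three}

This section is purely algebraic. We fix a compact $p$-adic Lie group $G$ whose Lie algebra $\sg$ is simple of dimension three, that is, a form of $\mathfrak{sl}_2$. The group may contain elements of order $p$.

\subsection{Review of levels and dimensions}
Choose a $G$-stable lattice $\lat\subset\sg$ so small that $[\lat,\lat]\subset p^2\lat$ and that $G_0:=\exp\lat$ is a uniform open normal subgroup \cite{DDMS}. Put $G_n:=\exp(p^n\lat)$. The \emph{level} of an irreducible representation $\sigma$ with finite image is the least $n$ such that $\sigma$ is trivial on $G_n$. By Shapiro's lemma
\begin{equation}\label{shapiro}
h_i(G_n,N,\Q_p)=\sum_{\sigma\text{ of level}\,\leq n}\dim\sigma\cdot h_i(G,N,\sigma).
\end{equation}

\begin{lemma}[see appendix \ref{groupproof}]\label{groups}
\begin{itemize}
\item[1)] There is a constant $c>0$ such that $\dim\sigma\geq cp^n$ for all $\sigma$ of level $n$.
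\item[2)] The centralizer of any element of $G/G_n$ has order divisible by $p^n$. In particular $G/G_n$ has at least $p^n$ irreducible representations.
\end{itemize}
\end{lemma}

The ring $\Lambda:=\Lambda(G_0)$ is a local noetherian domain of global dimension $4$. Let $\mm$ be its maximal ideal and let $g_1,g_2,g_3$ generate $G_0$. The graded ring of the $\mm$-adic filtration is the commutative polynomial ring $\F_p[X_0,X_1,X_2,X_3]$, where $X_0$ is the symbol of $p$ and $X_i$ that of $g_i-1$. For a finitely generated $\Lambda$-module $N$, let $\delta(N)$ be the Krull dimension of $\gr N$, and put $E^qN:=\Ext^q_\Lambda(N,\Lambda)$. We use the following standard facts, see \cite[Section 3]{Ve}.
\begin{itemize}
\item[(D1)] The length of $N/\mm^tN$ is $O(t^{\delta(N)})$. In particular $N$ is finite if $\delta(N)\leq0$. Passing to a subquotient does not increase $\delta$.
\item[(D2)] If $N\neq0$ has no $p$-torsion, then $\delta(N/pN)<\delta(N)$. (Multiplicities are additive, and $pN\cong N$.)
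\item[(D3)] One has $\delta(E^qN)\leq4-q$, and $E^qN=0$ for $q>4$.
\end{itemize}
The module $N$ is called \emph{pseudo-null} if $\delta(N)\leq2$.

\subsection{Finite dimensional quotients of pseudo-null modules}
The first part of the next proposition is a case of a well-known estimate going back to Harris \cite{Ha}. In the second part we let $p^{-1}\mm$ act on a lattice. This is a concrete form of the microlocalisation used by Ardakov and Wadsley \cite{AW} and by Fu \cite{Fu}. Fu proves that the multiplicities of the symmetric powers as quotients of a torsion module are bounded. We need that, for a pseudo-null module, they are eventually zero.

\begin{prop}\label{quotients}
Let $N$ be a pseudo-null $\Lambda$-module.
\begin{itemize}
\item[1)] The $\Z_p$-rank of $N_{G_n}$ is $O(p^n)$.
\item[2)] Let $W$ be a two-dimensional representation of $G_0$ with infinite image, containing a lattice on which $G_0$ acts trivially modulo $p$. Then $\Hom_\Lambda(N,\Sym^kW)=0$ for almost all $k$.
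\end{itemize}
\end{prop}
\begin{proof}
1) We may assume that $N$ has no $p$-torsion. Then $\bar N:=N/pN$ has $\delta(\bar N)\leq1$. The graded ring of $\F_p[G_0/G_n]$ is a quotient of $\F_p[X_1,X_2,X_3]/(X_1^{p^n},X_2^{p^n},X_3^{p^n})$, so $\mm^{3p^n}$ kills $\bar N_{G_n}$. By (D1) the length of $\bar N_{G_n}$ is $O(p^n)$, and this length bounds the rank of $N_{G_n}$.

2) The support of $\gr N$ is a cone of dimension at most two, so it meets the hyperplane $X_0=1$ in dimension at most one. Hence the $\F_p[X_1,X_2,X_3]$-module
\[
Q:=\gr N/(X_0-1)\gr N
\]
has Krull dimension at most one. By Noether normalization there are a finite field $\F$ and a linear form $Y=\sum_{i=1}^3\bar a_iX_i$ over $\F$ such that $Q\otimes\F$ is finitely generated over $\F[Y]$, say by $r$ elements. Enlarging $\F$ and $\Phi$, we may assume $\F=\Oh_\Phi/\varpi$ for a uniformizer $\varpi$. Choose lifts $a_i\in\Oh_\Phi$ and put
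\[
x:=p^{-1}\sum_{i=1}^3a_i\log g_i\in\sg\otimes\Phi.
\]
As $W$ has infinite image, $\sg\otimes\Phi$ maps isomorphically onto $\mathfrak{sl}(W)$. So the $\Sym^kW$ are irreducible and pairwise non-isomorphic representations of $G_0$. After a further extension of $\Phi$, the eigenvalues of $x$ on $W$ are $\pm\alpha$ with $\alpha\in\Oh_\Phi$, and those on $\Sym^kW$ are $k\alpha,(k-2)\alpha,\dots,-k\alpha$. Thus $0$ is an eigenvalue for every even $k$, and $\alpha$ is one for every odd $k$.

Suppose that there are non-zero $\Lambda$-linear maps $N\to\Sym^{k_l}W$ for distinct $k_1,\dots,k_s$. Let $\phi$ be the resulting map to $D:=\bigoplus_l\Sym^{k_l}W$. Its image spans $D$, as the summands are irreducible and distinct. Let $D^0\subset D$ be a lattice on which $G_0$ acts trivially modulo $p$, so that $\mm D^0\subset pD^0$. After scaling, $\phi(N)\subset D^0$. Then
\[
P:=\sum_{t\geq0}p^{-t}\Oh_\Phi\,\phi(\mm^tN)\subset D^0
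\]
is a lattice in $D$. It is stable under the operators $b_i:=p^{-1}(g_i-1)$. The map $\mm^tN\to P$, $y\mapsto p^{-t}\phi(y)$, sends $\mm^{t+1}N$ into $pP$. These maps therefore define a map $\gr N\to P/pP$, under which $X_0$ corresponds to the identity and $X_i$ to $b_i$. It induces a surjection
\[
Q\otimes\F\longrightarrow P/\varpi P.
\]
Since $p>2$, we have
\[
p^{-1}\log g_i=\sum_{t\geq1}\frac{(-p)^{t-1}}{t}\,b_i^t\equiv b_i\pmod{p\End(P)}.
\]
So $x$ preserves $P$, and its action on $P/\varpi P$ corresponds to that of $Y$.

For any $\beta\in\Oh_\Phi$ it follows that $P/(\varpi,x-\beta)P$ has dimension at most $r$ over $\F$. By Nakayama's lemma $\dim D/(x-\beta)D\leq r$. Taking $\beta=0$ shows that at most $r$ of the $k_l$ are even. Taking $\beta=\alpha$ shows that at most $r$ are odd. Hence $s\leq2r$.
\end{proof}

\subsection{Vanishing of the higher homology}

\begin{lemma}\label{ext}
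For every finitely generated $\Lambda$-module $N$ there is a pseudo-null module $N'$ such that, for all representations $V$ of $G_0$,
\[
\sum_{i\geq2}h_i(G_0,N,V)\leq\dim\Hom_\Lambda(N',V).
\]
\end{lemma}
\begin{proof}
Let $P_\bullet\to N$ be a finite resolution by finitely generated free modules. Then $P_\bullet\otimes_\Lambda V=\Hom_\Lambda(P_\bullet^*,V)$, and the dual complex $P^*_\bullet$ has the cohomology groups $E^qN$. This gives a spectral sequence
\[
\Ext^a_\Lambda(E^qN,V)\Rightarrow\Tor^\Lambda_{q-a}(N,V).
\]
By (D3) and (D1) the module $E^4N$ is finite and contributes nothing. By (D1)--(D3), the quotient $A$ of $E^3N$ by its $p$-power torsion has finite $A/pA$, so it is finitely generated over $\Z_p$. The torsion has bounded exponent. Hence
\[
\Ext^1_\Lambda(E^3N,V)=H^1(G_0,\Hom_{\Z_p}(A,V))=0,
\]
because $\sg$ is semisimple. The only remaining terms with $q-a\geq2$ are $\Hom_\Lambda(E^2N,V)$ and $\Hom_\Lambda(E^3N,V)$. Take $N':=E^2N\oplus E^3N$, which is pseudo-null by (D3).
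\end{proof}

In part 2) below we compare a growth estimate with the minimal dimension of a representation of given level, following an idea of Sarnak and Xue \cite{SX}.

\begin{prop}\label{higher}
Let $N$ be a finitely generated $\Lambda(G)$-module.
\begin{itemize}
\item[1)] Let $W$ be a two-dimensional representation of $G$ with infinite image. For almost all $k$, one has $h_i(G,N,\Sym^kW)=0$ for all $i\geq2$.
\item[2)] One has $\sum_{i\geq2}h_i(G_n,N,\Q_p)=O(p^n)$. The number of $\sigma$ of level $n$ with $h_i(G,N,\sigma)\neq0$ for some $i\geq2$ is bounded independently of $n$.
\end{itemize}
\end{prop}
\begin{proof}
For 1), shrink $G_0$ until it acts trivially modulo $p$ on a lattice in $W$. Then apply lemma \ref{ext} and proposition \ref{quotients} 2).

For 2), apply lemma \ref{ext} to $V=\Q_p[G_0/G_n]$. It bounds the sum by the rank of $N'_{G_n}$, which is $O(p^n)$ by proposition \ref{quotients} 1). By (\ref{shapiro}) and lemma \ref{groups}, each of the $\sigma$ to be counted contributes at least $cp^n$ to this sum.
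\end{proof}

\subsection{Vanishing of the Euler characteristic}
Put $\chi(N,V):=\sum_i(-1)^ih_i(G,N,V)$. If $G$ is pro-$p$ and torsion free, a finite free resolution shows that $\chi(N,V)$ is $\dim V$ times the $\Lambda(G)$-rank of $N$, compare \cite{Ho}. In general the elements of finite order can contribute, even for a torsion module. We control them with the Hattori-Stallings trace (see \cite{Ba} for discrete groups).

\begin{prop}\label{euler}
Let $N$ be a finitely generated $\Lambda(G)$-module such that $N_{G_n}$ is finite for all $n$. Then $\chi(N,V)=0$ for every representation $V$ of $G$.
\end{prop}
\begin{proof}
Consider the non-decreasing sequence of non-negative integers
\[
s_n:=\sum_{\sigma\text{ of level}\,\leq n}\chi(N,\sigma)^2.
\]

We first bound its size. The alternating sum of the $h_i(G_n,N,\Q_p)$ is the $\Lambda(G_n)$-rank of $N$, hence non-negative. Its term for $i=0$ vanishes by assumption. So the term for $i=1$ is at most the sum of the terms for $i\geq2$. Now (\ref{shapiro}) and proposition \ref{higher} give
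\[
\sum_{\sigma\text{ of level}\,\leq n}\dim\sigma\cdot|\chi(N,\sigma)|\leq\sum_ih_i(G_n,N,\Q_p)=O(p^n).
\]
By lemma \ref{groups} 1), the sum of the $|\chi(N,\sigma)|$ over the $\sigma$ of level exactly $n$ is bounded. Therefore $s_n-s_{n-1}$ is bounded, and $s_n=O(n)$.

Next we show that $s_n$ is highly divisible by $p$. Put $R:=\Lambda(G)[1/p]$. In a resolution of $N$ by finitely generated free $\Lambda(G)$-modules, the fourth syzygy is projective over $\Lambda(G_0)$. By averaging over $G/G_0$, it becomes projective over $R$ after inverting $p$. So the right module $N[1/p]$ has a finite resolution by modules $e_iR^{m_i}$, with idempotent matrices $e_i$. Let $\tau\in R$ be the alternating sum of their traces. We regard $\tau$ as a measure on $G$ with values in $p^{-a}\Z_p$, for some fixed $a$. The dimension of $e_iV^{m_i}$ is the trace of $e_i$ on $V^{m_i}$. Thus
\begin{equation}\label{trace}
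\chi(N,V)=\int_G\tr(g\mid V)\,d\tau(g)
\end{equation}
for all $V$. For a conjugacy class $C$ of $G/G_n$, let $\tau(C)$ be the measure of its preimage and $z_C$ the order of the centralizer of one of its elements. By (\ref{trace}) and the orthogonality of the columns of the character table,
\[
s_n=\sum_Cz_C\,\tau(C)\,\tau(C^{-1}).
\]
By lemma \ref{groups} 2) this lies in $p^{n-2a}\Z_p$.

The two estimates force $s_n=0$ for large $n$, hence for all $n$. So $\chi(N,\sigma)=0$ for all $\sigma$, and inverting the character table gives $\tau(C)=0$ for all $n$ and $C$. Modulo any power of $p$, the function $\tr(g\mid V)$ is a class function on some $G/G_n$. Hence the integral (\ref{trace}) is zero.
\end{proof}

\noindent{\bf Remarks:} a) Module theory alone cannot exclude exceptional $k$. Let $G=\Sl_2(\Z_p)$, let $B$ be the upper triangular subgroup and $U$ its unipotent radical. Let $N$ be induced from the character $\mathrm{diag}(t,t^{-1})\mapsto t^{-k-2}$ of $B$. The weights of the $U$-coinvariants of any $V$ are $\leq0$, so $h_0(G,N,V)=0$ for all $V$. But $H_1(U,\Sym^k\Q_p^2)$ has weight $k+2$, so $h_1=h_2=1$ for $V=\Sym^k\Q_p^2$.

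b) Proposition \ref{higher} is special to dimension three. Let $G=\Sl_3(\Z_p)$ and $N=\Z_p[[G/U]]$, with $U$ upper unipotent. By Kostant's theorem $h_2(G,N,V)=2$ for every irreducible algebraic $V$.

\section{The classes obtained from units}

We return to the notation of section \ref{notation}. From now on we assume that \emph{the Lie algebra $\sg$ of $\Hh$ is simple of dimension three}.

\subsection{The rank of the twisting map}
The Lie algebra of $\Gh$ is the direct sum of $\sg$ and a one-dimensional centre. The centre maps isomorphically to the Lie algebra of $\Gamma$, so $\Gh$ acts trivially on it. Exponentiating a small lattice in it gives a central subgroup $Z\cong\Z_p$ of $\Gh$ which injects into $\Gamma$. Section 2 applies to
\[
G:=\Gh/Z.
\]
On an irreducible representation of $\Gh$ the group $Z$ acts by a character, and this character extends to $\Gamma$ after enlarging $\Phi$. So every irreducible representation of $\Gh$ is the twist of a representation of $G$ by a character of $\Gamma$.

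\begin{lemma}\label{reduction}
There are an integer $m$ divisible by $p-1$ and a finitely generated $\Lambda(G)$-module $N$, with all $N_{G_n}$ finite, such that
\[
h_i(V(m))=h_i(G,N,V)
\]
for all $i$ and all representations $V$ of $G$.
\end{lemma}
\begin{proof}
The eigenspaces of a generator of $Z$ on the noetherian module $\Mh[1/p]$ are submodules, and their sum is direct. So only finitely many of them are non-zero. We can therefore choose $m\geq2$, divisible by $p-1$, such that $H_1(Z,\Mh(m))\cong\Mh(m)^Z$ is killed by a power of $p$. Put $N:=\Mh(m)_Z$. The formula follows from the Hochschild-Serre spectral sequence for $Z\subset\Gh$.

Let $F$ be the fixed field of the preimage of $G_n$. By lemma \ref{descent}, applied over $F$, we have $N_{G_n}=H^2(\Oh_F[1/S],\Z_p(m))$. Soul\'e \cite{So1} proved that this group is finite for every number field $F$ and every $m\geq2$.
\end{proof}

\begin{prop}\label{alternating}
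For every representation $V$ of $\Gh$ one has $\sum(-1)^ih_i(V)=0$.
\end{prop}
\begin{proof}
By lemma \ref{generic} the sum equals $\sum(-1)^ir_i(V)$. This is additive in $V$ and invariant under twists by characters of $\Gamma$, one of which is $\eps^m$. So it suffices to treat $V(m)$, where $V$ is a representation of $G$. In that case apply lemma \ref{reduction} and proposition \ref{euler}.
\end{proof}

\begin{defn}
A representation $V$ of $\Gh$ is \emph{exceptional} if $r_i(V(j))\neq0$ for some $i\geq2$ and some $j$.
\end{defn}

\begin{thm}\label{main}
Suppose that the Lie algebra of $\Hh$ is simple of dimension three, and let $V$ be any representation of $\Gh$.
\begin{itemize}
\item[1)] Let $W$ be a two-dimensional representation of $\Gh$ on which $\Hh$ acts through an infinite group. Then $V\otimes\Sym^kW$ is exceptional for only finitely many $k$.
\item[2)] Among the at least $p^n$ irreducible representations $\sigma$ of $G/G_n$, there are only $O(n)$ for which $V\otimes\sigma$ is exceptional.
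\item[3)] If $V$ is not exceptional, then for almost all $j$ the twisting map
\[
(\Uh\otimes T(j-1))_\Gh\longrightarrow H^1(\Oh_K[1/S],T(j))
\]
has finite kernel, its image has rank $d(V(j))$, and its cokernel has the same rank as $H^2(\Oh_K[1/S],T(j))$. The cokernel is finite for almost all $j$ (equivalently, for all large $j$) if and only if the weak Leopoldt conjecture holds for $V$.
\end{itemize}
\end{thm}

\noindent{\bf Remark:} By Soul\'e's theorem the weak Leopoldt conjecture holds for Artin representations. So for $V=\Q_p$ and the non-exceptional $\sigma$ of 2), the cokernel is finite for almost all $j$, over any $K$.

\begin{proof}
Twist each irreducible constituent of $\bigoplus_{a=0}^{p-2}V\otimes\omega^a$ by a character of $\Gamma$ so that it becomes a representation of $G$. Let $T'$ be a lattice in the direct sum of the results. Put $N_V:=N\otimes_{\Z_p}T'$, with $N$ as in lemma \ref{reduction}. This is a finitely generated $\Lambda(G)$-module. Subadditivity of $r_i$ and lemmas \ref{generic} and \ref{reduction} give
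\begin{equation}\label{bound}
r_i(V(j)\otimes V'')\leq h_i(G,N_V,V'')
\end{equation}
for all $i$, all $j$ and all representations $V''$ of $G$.

In 1), the algebra $\sg$ acts non-trivially on $W$, so $W$ is irreducible. Twisting $W$ by a character of $\Gamma$ does not affect the claim, so we may assume that $W$ is a representation of $G$. Now 1) and 2) follow from (\ref{bound}) and the two parts of proposition \ref{higher}. The number of $\sigma$ was estimated in lemma \ref{groups}.

For 3), lemma \ref{generic} shows that for almost all $j$ we have $h_i(V(j))=0$ for all $i\geq2$. For these $j$, proposition \ref{alternating} gives
\[
h_1(V(j))=h_0(V(j)).
\]
By lemma \ref{descent} the kernel is then finite, and the cokernel has the rank of $H^2$. The rank of the image follows from (\ref{tate}), and the last assertion from corollary \ref{criterion}.
\end{proof}

\subsection{Symmetric powers of elliptic curves}
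Let $E/K$, $S$ and $K_\infty=K(E[p^\infty])$ be as in the example of section \ref{notation}. The following is a consequence of the work of Newton and Thorne \cite{NT}, and we claim no novelty for it.

\begin{prop}[see appendix \ref{leopoldtproof}]\label{leopoldt}
Suppose that $K$ is totally real or CM, and that $E$ is defined over the maximal totally real subfield $K^+$. Then the weak Leopoldt conjecture holds for $\Sym^kV_pE$ for all even $k\geq2$.
\end{prop}

\begin{thm}\label{elliptic}
Let $E$ be an elliptic curve without complex multiplication over a number field $K$ with $\nu$ real places, and let $p$ be an odd prime. There is a $k_0$ such that the following holds for all $k\geq k_0$ and $T=\Sym^kT_pE$.
\begin{itemize}
\item[1)] For almost all $j$, the image of
\[
\Tw_{T(j-1)}:\Uh\otimes T(j-1)\longrightarrow H^1(\Oh_K[1/S],T(j))
\]
has rank $\frac12(k+1)[K:\Q]$ if $k$ is odd, and $\frac12\bigl((k+1)[K:\Q]-(-1)^j\nu\bigr)$ if $k$ is even.
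\item[2)] The cokernel is finite for almost all $j$ if and only if the weak Leopoldt conjecture holds for $\Sym^kV_pE$.
\item[3)] If $k$ is even, $K$ is totally real or CM, and $E$ is defined over $K^+$, then the cokernel is finite for almost all $j$.
\end{itemize}
\end{thm}
\begin{proof}
By theorem \ref{main} 1), with $V=\Q_p$ and $W=V_pE$, the representation $\Sym^kV_pE$ is not exceptional for large $k$. A complex conjugation has trace $0$ on $(\Sym^kV_pE)(j)$ if $k$ is odd, and trace $(-1)^j$ if $k$ is even. So the numbers in 1) are the values of $d$, and 1) and 2) follow from theorem \ref{main} 3). Finally, 3) follows from 2) and proposition \ref{leopoldt}.
\end{proof}

\noindent{\bf Remarks:} a) Over any $K$, the rank of the cokernel for almost all $j$ is bounded independently of $k$. Indeed, Fu \cite[Theorem 1.4]{Fu} shows that $h_1(G^1,N,\Sym^k\Q_p^2)$ is bounded in $k$ for every finitely generated module $N$ over the first congruence subgroup $G^1$ of $\Sl_2(\Z_p)$. By Shapiro's lemma the same holds for $G^1\cap\Gh$, which embeds as an open subgroup of $G$. Now use (\ref{bound}) with $i=1$.

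b) Any further case of the weak Leopoldt conjecture for these $T$ extends part 3). See \cite{AHTW} for recent vanishing theorems for adjoint Selmer groups over CM fields, which we have not used.

\begin{appendix}

\section{Two estimates for the groups $G/G_n$}\label{groupproof}
We prove lemma \ref{groups}.

1) As $\sg$ is simple, $p^e\lat\subset[\lat,\lat]$ for some $e$. Let $\sigma$ have level $n\geq2$, and put $t:=\lfloor n/2\rfloor$. The map $y\mapsto\exp(p^{n-t}y)$ is a $G$-equivariant isomorphism of groups $\lat/p^t\lat\cong G_{n-t}/G_n$. The restriction of $\sigma$ to this abelian group contains a character $\xi$ which is non-trivial on $G_{n-1}$, together with all its conjugates. Write $\xi(y)=\zeta^{\ell(y)}$, where $\zeta$ has order $p^t$ and $\ell:\lat\to\Z_p$ is linear and surjective.

For $y\in\lat$, the operator $\exp(\ad y)-1$ is the product of $\ad y$ and a linear automorphism of $\lat$ commuting with it. So $\exp y$ fixes $\xi$ if and only if $\ell([y,\lat])\subset p^t\Z_p$. The alternating form $\ell([\cdot,\cdot])$ on $\lat\cong\Z_p^3$ has elementary divisors $p^s,p^s,0$ with $s\leq e$. Hence these $y$ form a sublattice of index at least $p^{2(t-e)}$. Since $\exp$ preserves Haar measure, the stabilizer of $\xi$ in $G_0$ has the same index. Therefore $\dim\sigma\geq p^{n-1-2e}$. This also holds trivially for $n\leq1$.

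2) Every automorphism of $\sg$ lies in the special orthogonal group of the Killing form, so it has the eigenvalue $1$. Thus each $g\in G$ fixes some $y\in\lat\setminus p\lat$. The element $\exp y$ commutes with $g$ and has order $p^n$ in $G/G_n$. The last assertion holds because the number of conjugacy classes of a finite group is the average order of a centralizer.

\section{The weak Leopoldt conjecture for even powers}\label{leopoldtproof}
We prove proposition \ref{leopoldt}. Write $k=2i$, and let $B_l:=(\Sym^{2l}V_pE)(-l)$, which is self-dual. We may assume that $S$ consists of all primes above a finite set of rational primes, outside of which $E/K^+$ has good reduction. Two results are needed.
\begin{itemize}
\item[i)] (\cite[Theorem A]{BLGGT}) Consider a weakly compatible system of irreducible representations over a totally real field, with distinct Hodge-Tate numbers, which is orthogonal with a compatible system of totally even multipliers. Then it becomes automorphic over a finite totally real extension.
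\item[ii)] (\cite[Theorem A]{NT}) Let $L$ be a CM field. Let $\rho$ be the $p$-adic representation of a regular algebraic, conjugate self-dual, cuspidal automorphic representation of a general linear group over $L$. If the image of $\rho$ over $L(\mu_{p^\infty})$ is enormous, then $H^1_f(L^+,\ad\rho)=0$. Here complex conjugation acts on $\ad\rho$ by $X\mapsto-X^*$, the adjoint being taken for the pairing which expresses the conjugate self-duality.
\end{itemize}
The image of an open subgroup of $\Sl_2(\Z_p)$ under a symmetric power is enormous, see the examples in \cite[Section 2]{NT}.

Let $L=L_n:=K(\mu_{p^n})$ with $n\geq1$. This is a CM field, and the restriction of $\omega$ to $L^+$ is the quadratic character of $L/L^+$. Put $B:=B_i\otimes\omega^{i+1}$, a self-dual representation over $L^+$. We claim that
\begin{equation}\label{selmer}
H^1_f(L^+,B)=H^1_f(L^+,B(1))=0.
\end{equation}

By i) and Serre's theorem, $\rho:=\Sym^{2i}H^1(E_{\bar K},\Q_p)$ becomes automorphic over a totally real extension $F$ of $L^+$. The automorphic representation is self-dual, since $\rho^*\cong\rho(2i)$. Its quadratic base change to $LF$ is conjugate self-dual, and it is cuspidal because $\rho$ stays irreducible. So ii) applies over $LF$. We have $\End(\rho)=\bigoplus_{l=0}^{2i}B_l$, and transposition for the invariant symmetric form of $\rho$ acts on $B_l$ by $(-1)^l$. Therefore the representation $\ad\rho$ of ii) is $\bigoplus_lB_l\otimes\omega^{l+1}$. It contains $B$, so $H^1_f(F,B)=0$. As restriction is injective, $H^1_f(L^+,B)=0$.

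Neither $B$ nor $B(1)$ has invariants. Hence global duality \cite[II.2.2]{FPR} gives
\begin{multline*}
\dim H^1_f(L^+,B)-\dim H^1_f(L^+,B(1))\\
=\sum_{v\mid p}\dim_{\Q_p}\bigl(D_{\mathrm{dR},v}(B)/\mathrm{Fil}^0\bigr)-\sum_{v\mid\infty}\dim H^0(L^+_v,B).
\end{multline*}
The Hodge-Tate weights of $B$ are $-i,\dots,i$, and complex conjugation has trace $-1$ on $B$. So both sums equal $i[L^+:\Q]$, which proves (\ref{selmer}).

Let $B'$ be $B$ or $B(1)$. By Poitou-Tate duality, the kernel of
\[
H^2(\Oh_{L_n^+}[1/S],B')\to\bigoplus_{v\mid S}H^2(L^+_{n,v},B')
\]
is dual to a subspace of $H^1_f(L_n^+,B'^*(1))$. It is zero by (\ref{selmer}). Each local term has dimension at most $2i+1$, and the number of terms is bounded in $n$. So the left hand side has bounded dimension. The $L_n^+$ run through the layers of the cyclotomic $\Z_p$-extension of $L_1^+$, and by lemma \ref{descent} this dimension is at least $[L_n^+:L_1^+]\,r_0(B')$, where $r_0$ is computed over $L_1^+$. Thus $r_0(B)=r_0(B(1))=0$.

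Over $L_1^+$ we have $\omega^2=1$. So every Tate twist of $\Sym^kV_pE$ is the twist of $B$ or of $B(1)$ by a character of $\Gamma$. By corollary \ref{criterion} the weak Leopoldt conjecture holds over $L_1^+$. Since $L_1^+(\mu_{p^n})=K(\mu_{p^n})$ for $n\geq1$, it holds over $K$.

\end{appendix}

\end{document}
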